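\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\title{Singular polynomials from Hamiltonian paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the polynomial representation of the rational Cherednik algebra of the group $G(\ell,1,n)$ at arbitrary parameters. We show that each generalized eigenspace of the Dunkl--Opdam operators is the associated graded of the ring of functions on an explicit set of Hamiltonian paths. In terms of these rings we determine the singular polynomials in every isotypic component and give a Rodrigues formula for them. This covers the groups $G(\ell,p,n)$ with $n\ge3$, in particular the classical Coxeter groups. We also describe all the submodules for $G(\ell,1,n)$. In contrast with type $A$, the multiplicities of singular polynomials are unbounded, some singular polynomials do not come from Jack polynomials, and the ideals of any finite-dimensional local commutative algebra can be encoded by submodules.
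\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite reflection group acting in $\C^n$. Its rational Cherednik algebra $H$ acts on $\C[x]=\C[x_1,\ldots,x_n]$ and is generated by $W$, the coordinates $x_i$ and the Dunkl operators $\nabla_i$. A polynomial is called \emph{singular} if all the $\nabla_i$ annihilate it. Dunkl, de Jeu and Opdam found the parameters at which non-constant singular polynomials exist for a Coxeter group \cite{DJO}. For the symmetric group the picture is complete. Dunkl determined all the singular polynomials \cite{D1,D2}: each representation of $W$ occurs at most once, and it is spanned by nonsymmetric Jack polynomials. The submodules of $\C[x]$ form a chain, and each of them is generated by singular polynomials \cite{ES}.

For other groups Feigin and Silantyev found the singular polynomials in the isotypic component of the reflection representation of any Coxeter group at constant parameter \cite{FS}. They pointed out that the general description of singular polynomials and of submodules was open. For $G(\ell,1,n)$ particular families were constructed in \cite{CE,FSh,FS}, and the case $n=2$ is treated in \cite{Gu}. When the commuting operators of Dunkl and Opdam \cite{DO} have simple spectrum, the submodules were described by Griffeth \cite{Gr1}; see \cite{Gr2} for results at other parameters. The difficult parameters are the positive rational ones, where these operators have Jordan blocks and the Jack polynomials have poles (cf.\ \cite{Ch}). The problem can also be translated into a question about homomorphisms of modules over Hecke algebras \cite{DO,GGOR} or over weighted KLR algebras \cite{We}.

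In this paper we treat the group $G(\ell,1,n)$ at all parameters and in all isotypic components. To a multipartition $\tau$ we attach a finite set of paths which visit each box of $\tau$ once. This set defines a graded ring, and the copies of $\tau$ formed by singular polynomials correspond to an explicit subspace in the socle of this ring. The ring has dimension at most $n!$, however large the degree of the polynomials is.

First we prove that the Dunkl--Opdam operators have an explicit cyclic vector at every value of the parameters, and we deduce the structure of their generalized eigenspaces (Theorem~\ref{thmA}). Next we compute the action of $H$ in these terms and describe all the submodules (Theorem~\ref{thmC}). Then we find all the singular polynomials (Theorem~\ref{thmB}) and give a formula for them (Corollary~\ref{rodrigues}).

In the last section we show that the main features of type $A$ fail in general. A representation of $G(n+1,1,n)$ can occur $2^{n/4}$ times among the singular polynomials. There are isotypic components in which no nonzero singular polynomial is a linear combination of limits of Jack polynomials (Theorem~\ref{examples}). Finally, the classification of submodules contains the classification of ideals in an arbitrary finite-dimensional local commutative algebra (Theorem~\ref{wild}).

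Two limitations should be stated. A multiplicity is obtained as the dimension of an explicit vector space, and we do not have a closed numerical formula for it. The method does not apply to the exceptional groups.

Several ideas come from earlier work. The ring attached to a finite set of points is the orbit harmonics construction of Kostant and of Garsia and Procesi \cite{GP}. The cyclic vector is suggested by the generation of the cohomology of Hilbert schemes by tautological classes \cite{ElS}, together with the relation between Dunkl--Opdam operators and parabolic Hilbert schemes \cite{GSV}. The intertwiners go back to \cite{KS,Gr1}, and the form they take in Lemma~\ref{inter} is the one familiar from \cite{We}. Our proofs use neither geometry nor KLR algebras.

\section{Generalized eigenspaces of the Dunkl--Opdam operators}

Let $W=G(\ell,1,n)=S_n\ltimes(\Z/\ell\Z)^n$ and $\omega=e^{2\pi i/\ell}$. The \emph{colour} of a monomial $x^\mu$ is the vector $\mu$ modulo $\ell$. We represent residues by $0,\ldots,\ell-1$. Let $P_{i,a}\in\C W$ be the projector onto the span of the monomials with $\mu_i\equiv a$. Let $\sigma_{ij}^{(a)}$ be the substitution $x_i\mapsto\omega^ax_j$, $x_j\mapsto\omega^{-a}x_i$. The Dunkl operators \cite{DO} are
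\[
\nabla_i=\partial_{x_i}-c\sum_{j\ne i}\sum_{a=0}^{\ell-1}\frac{1}{x_i-\omega^ax_j}\big(1-\sigma_{ij}^{(a)}\big)-\frac1{x_i}\sum_{a=0}^{\ell-1}h_aP_{i,a},
\]
where $c,h_1,\ldots,h_{\ell-1}\in\C$, $h_0=0$, and the index of $h$ is taken modulo $\ell$. We assume that $c\ne0$, since otherwise the variables separate, and we put $\gamma=\ell c$. The operators $\nabla_i$ commute, and $H$ is spanned by the elements $x^\alpha w\nabla^\beta$ with $w\in W$.

For $n\ge3$ the Dunkl operators of $G(\ell,p,n)$ are the above operators with $h_{a+\ell/p}=h_a$, so the singular polynomials of these groups are included. Type $B_n$ corresponds to $\ell=2$, and type $D_n$ to $\ell=2$, $h_1=0$.

The operator $\bar s_{ij}=\ell^{-1}\sum_a\sigma_{ij}^{(a)}$ exchanges $x_i$ and $x_j$ in $x^\mu$ if $\mu_i\equiv\mu_j$, and it annihilates $x^\mu$ otherwise. We have
\begin{equation}\label{comm}
\begin{aligned}
{}[\nabla_i,x_j]&=c\sum_a\omega^{-a}\sigma_{ij}^{(a)},\qquad i\ne j,\\
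[\nabla_i,x_i]&=1-\gamma\sum_{j\ne i}\bar s_{ij}-\sum_a(h_{a+1}-h_a)P_{i,a}.
\end{aligned}
\end{equation}
The \emph{Dunkl--Opdam operators} are
\begin{equation}\label{z}
z_i=x_i\nabla_i+\sum_ah_aP_{i,a}-\gamma\sum_{j<i}\bar s_{ij}.
\end{equation}
They commute with each other \cite{DO}, preserve degree and colour, and do not depend on the $h_a$. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and let $e_i=\sum_aP_{i,a}P_{i+1,a}$. Define $\Phi f=x_1f(x_2,\ldots,x_n,x_1)$. The following standard relations are direct consequences of \eqref{comm} and \eqref{z}:
\begin{gather}
s_iz_i=z_{i+1}s_i+\gamma e_i,\qquad s_iz_{i+1}=z_is_i-\gamma e_i,\qquad s_iz_j=z_js_i\quad(j\ne i,i+1),\label{hecke}\\
z_1\Phi=\Phi(z_n+1),\qquad z_{i+1}\Phi=\Phi z_i\quad(i<n).\label{phi}
\end{gather}

For $\mu\in\Z_{\ge0}^n$ put
\[
\rho_i(\mu)=\#\{j:\mu_j<\mu_i\}+\#\{j<i:\mu_j=\mu_i\}.
\]
Thus $\rho(\mu)$ is a permutation of $0,\ldots,n-1$. We have
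\[
\frac1\ell\sum_a\frac{x_i}{x_i-\omega^ax_j}\big(1-\sigma_{ij}^{(a)}\big)x_i^ux_j^v=\sum_{0\le t<u-v}x_i^{u-t}x_j^{v+t}-\sum_{0<t\le v-u}x_i^{u+t}x_j^{v-t},
\]
where $t$ runs over multiples of $\ell$. This gives the known triangularity
\begin{equation}\label{triang}
z_ix^\mu=\big(\mu_i-\gamma\rho_i(\mu)\big)x^\mu+\text{lower terms},
\end{equation}
where the monomials $x^\nu$ are compared first by $\sum\nu_j^2$ and then by $\sum j\nu_j$.

A \emph{weight} is a pair $\lambda=(\zeta,a)\in\C^n\times(\Z/\ell\Z)^n$. Let $U_\lambda$ be the space of polynomials of colour $a$ on which all the operators $z_i-\zeta_i$ are nilpotent. Then $\C[x]=\bigoplus U_\lambda$. By \eqref{triang} the space $U_\lambda$ is homogeneous of degree $\sum\zeta_i+\gamma\binom n2$, and its dimension is the cardinality of the following set.

\begin{definition}\label{defP}
The set $\cP_\lambda\subset\C^n$ consists of the permutations $\rho$ of $0,\ldots,n-1$ such that the vector $\mu=\zeta+\gamma\rho$ lies in $\Z_{\ge0}^n$, has colour $a$, and satisfies $\rho(\mu)=\rho$.
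\end{definition}

The last condition says that whenever $\rho_j=\rho_i+1$ we have either $\mu_i<\mu_j$, or $\mu_i=\mu_j$ and $i<j$. Here $\mu_j-\mu_i=\zeta_j-\zeta_i+\gamma$ does not depend on $\rho$. So we may view $\rho$ as a Hamiltonian path in a fixed directed graph, which visits the vertex $i$ at the time $\rho_i$.

For a finite set $\cP\subset\C^n$ let $I(\cP)\subset\C[\rho_1,\ldots,\rho_n]$ be the ideal spanned by the highest homogeneous components of the polynomials vanishing on $\cP$. Put $A(\cP)=\C[\rho]/I(\cP)$. If $F_k$ is the space of functions on $\cP$ given by polynomials of degree at most $k$, then $A(\cP)=\bigoplus F_k/F_{k-1}$. In particular $\dim A(\cP)=|\cP|$. We write $I_\lambda$ and $A_\lambda$ when $\cP=\cP_\lambda$. For $g\in\C[\rho]$ and $f\in U_\lambda$ we put
\[
g\cdot f=g(z_1-\zeta_1,\ldots,z_n-\zeta_n)f .
\]

Let $p=x_1^\ell+\ldots+x_n^\ell$. The following statement plays the main role.

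\begin{lemma}\label{cyclic}
Let $R$ be a commutative $\C$-algebra and $\gamma\in R$. The $R[z_1,\ldots,z_n]$-module $R[x]$ is generated by the polynomials $x^ap^N$, where $0\le a_i<\ell$ and $N\ge0$.
\end{lemma}

\begin{proof}
Let $C$ be the submodule generated by these polynomials. It is stable under the projectors $P_{i,a}$. The group $S_n$ permutes the generators, so $C$ is stable under $S_n$ by \eqref{hecke}.

Let $a'$ be the colour of $\Phi x^a$. If $a_1'\ne0$ then $\Phi(x^ap^N)=x^{a'}p^N$. Suppose that $a'_1=0$. Then $z_1x^{a'}=0$ by \eqref{triang}, since $x^{a'}$ is the only monomial of its degree and colour. As $p$ is $W$-invariant, we get
\begin{equation}\label{key}
z_1\big(x^{a'}p^{N+1}\big)=\ell(N+1)\,x_1^\ell x^{a'}p^N=\ell(N+1)\,\Phi(x^ap^N).
\end{equation}
By \eqref{phi} it follows that $C$ is stable under $\Phi$. Every monomial is obtained from $1$ by applying $\Phi$ and permutations. Hence $C=R[x]$.
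\end{proof}

Consider the $S_n$-invariant series $\Theta=e^{p/\ell}\sum_ax^a$, where the sum is over all colours. Let $\theta_\lambda$ be its component in $U_\lambda$.

\begin{theorem}\label{thmA}
For all parameters and every weight $\lambda$, the map $g\mapsto g\cdot\theta_\lambda$ induces an isomorphism of $\C[\rho]$-modules $A_\lambda\to U_\lambda$.
\end{theorem}

\begin{proof}
Take $R=\C[[\varepsilon]]$ with the field of fractions $K$, and replace $\gamma$ by $\gamma-\varepsilon$. The homogeneous components of $R[x]$ are finite over the complete local ring $R$. So the decomposition of $\C[x]$ lifts to a decomposition $R[x]=\bigoplus\mathcal U_\lambda$ into $R[z]$-modules with $\mathcal U_\lambda/\varepsilon\,\mathcal U_\lambda=U_\lambda$.

By \eqref{triang} the joint eigenvalues of the $z_i$ on $K\otimes\mathcal U_\lambda$ are the vectors $\zeta+\varepsilon\rho$ with $\rho\in\cP_\lambda$, and each occurs once. By Lemma~\ref{cyclic} the module $\mathcal U_\lambda$ is generated by the corresponding component of $\Theta$. Hence $\mathcal U_\lambda$ is isomorphic to the image of $R[z]$ in its endomorphism ring. This image is the $R$-algebra of $K$-valued functions on $\cP_\lambda$ generated by the functions $z_i-\zeta_i=\varepsilon\rho_i$. Therefore
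\begin{equation}\label{rees}
\mathcal U_\lambda\cong\sum_{k\ge0}\varepsilon^kRF_k .
\end{equation}
The reduction of the right-hand side modulo $\varepsilon$ is $\bigoplus F_k/F_{k-1}=A_\lambda$. Under this identification $\theta_\lambda$ corresponds to $1$ and $z_i-\zeta_i$ corresponds to $\rho_i$.
\end{proof}

\begin{remark}\label{jack}
The eigenvectors of the $z_i$ in $K[x]$ are the nonsymmetric Jack polynomials. After multiplication by a suitable power of $\varepsilon$ each of them has a nonzero value at $\varepsilon=0$, which we call its \emph{limit}. By \eqref{rees} this limit is, up to a scalar, the class in $F_k/F_{k-1}$ of the delta function of a point of $\cP_\lambda$. Here $k$ is the least integer for which the delta function lies in $F_k$.
\end{remark}

We will also use the following comparison with the symmetric group. For $\xi\in\C^n$ let $\cP_\xi$ denote the set from Definition~\ref{defP} for $\ell=1$ and the same $c$.

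\begin{lemma}\label{typeA}
If $0\le a_1\le\ldots\le a_n<\ell$ and $\zeta=\ell\xi+a$, then $\cP_{(\zeta,a)}=\cP_\xi$.
\end{lemma}

\begin{proof}
We have $\zeta+\gamma\rho=\ell\nu+a$ with $\nu=\xi+c\rho$. This vector lies in $\Z_{\ge0}^n$ and has colour $a$ if and only if $\nu\in\Z_{\ge0}^n$. In that case $\rho(\ell\nu+a)=\rho(\nu)$.
\end{proof}

\section{Intertwiners and submodules}

In this Section we transfer the action of $H$ to the rings $A_\lambda$. Define $\Psi$ by $\Phi\Psi=x_1\nabla_1$, so that $\Psi$ is $\nabla_1$ followed by a cyclic permutation. The algebra $H$ is generated by the $P_{i,a}$, the $s_i$, $\Phi$ and $\Psi$. For $\lambda=(\zeta,a)$ and $g\in\C[\rho]$ define $\lambda'=(\zeta',a')$ and $g'$ by
\begin{gather*}
\zeta'=(\zeta_n+1,\zeta_1,\ldots,\zeta_{n-1}),\qquad a'=(a_n+1,a_1,\ldots,a_{n-1}),\\
g'=g(\rho_2,\ldots,\rho_n,\rho_1).
\end{gather*}
Put $t_{i,\lambda}=\rho_i-\rho_{i+1}$ if $a_i=a_{i+1}$ and $\zeta_{i+1}=\zeta_i+\gamma$, and put $t_{i,\lambda}=1$ otherwise. Let $\delta_ig=(g-s_ig)/(\rho_i-\rho_{i+1})$.

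\begin{lemma}\label{inter}
{\rm(1)} Let $s_i\lambda\ne\lambda$. Define $\phi_i$ on $U_\lambda$ by $\phi_i=s_i$ if $a_i\ne a_{i+1}$, and by $\phi_i=s_i-\gamma(z_i-z_{i+1})^{-1}$ if $a_i=a_{i+1}$. There is an invertible element $u\in A_{s_i\lambda}$ such that for all $g$
\[
\phi_i(g\cdot\theta_\lambda)=u\,t_{i,\lambda}\,(s_ig)\cdot\theta_{s_i\lambda}.
\]

{\rm(2)} If $s_i\lambda=\lambda$ then $(s_i-1)(g\cdot\theta_\lambda)=(\gamma-\rho_i+\rho_{i+1})(\delta_ig)\cdot\theta_\lambda$.

{\rm(3)} If $a'_1=0$ then
\[
\Phi(g\cdot\theta_\lambda)=(\rho_1+\zeta_1')g'\cdot\theta_{\lambda'},\qquad\Psi(g'\cdot\theta_{\lambda'})=g\cdot\theta_\lambda .
\]
If $a_1'\ne0$ then
\[
\Phi(g\cdot\theta_\lambda)=g'\cdot\theta_{\lambda'},\qquad\Psi(g'\cdot\theta_{\lambda'})=(\rho_n+\zeta_1'-h_{a_1'})g\cdot\theta_\lambda .
\]
\end{lemma}

\begin{proof}
By \eqref{hecke} the operator $s_i$ commutes with the polynomials in $z$ which are symmetric in $z_i,z_{i+1}$. Also $s_i$ exchanges $z_i$ and $z_{i+1}$ on polynomials with $a_i\ne a_{i+1}$. So it preserves each space $U_\lambda+U_{s_i\lambda}$, and it fixes the component of $\Theta$ in this space.

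In case (1) the relations \eqref{hecke} give $\phi_iz_j=z_{s_i(j)}\phi_i$. Hence $\phi_i$ maps $U_\lambda$ to $U_{s_i\lambda}$, and it is enough to take $g=1$. If $a_i\ne a_{i+1}$ then $s_i\theta_\lambda=\theta_{s_i\lambda}$. If $a_i=a_{i+1}$, we take the component in $U_{s_i\lambda}$ of the equality $s_i(\theta_\lambda+\theta_{s_i\lambda})=\theta_\lambda+\theta_{s_i\lambda}$. This gives
\[
\phi_i\theta_\lambda=\Big(1-\frac{\gamma}{z_i-z_{i+1}}\Big)\theta_{s_i\lambda}
=\frac{\zeta_{i+1}-\zeta_i-\gamma+\rho_i-\rho_{i+1}}{\zeta_{i+1}-\zeta_i+\rho_i-\rho_{i+1}}\cdot\theta_{s_i\lambda}.
\]
A polynomial with nonzero constant term is invertible in $A_{s_i\lambda}$, so (1) follows.

In case (2) we have $s_i\theta_\lambda=\theta_\lambda$, and \eqref{hecke} gives $s_i(g\cdot\theta_\lambda)=(s_ig+\gamma\delta_ig)\cdot\theta_\lambda$. It remains to substitute $s_ig=g-(\rho_i-\rho_{i+1})\delta_ig$.

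The series $\Phi(x^ae^{p/\ell})$ equals $x^{a'}e^{p/\ell}$ if $a_1'\ne0$. By \eqref{key} it equals $z_1(x^{a'}e^{p/\ell})$ if $a_1'=0$. Together with \eqref{phi} this proves the formulas for $\Phi$. The formulas for $\Psi$ follow, since $\Phi$ is injective and $\Phi\Psi=z_1-h_{a_1'}$ on $U_{\lambda'}$.
\end{proof}

\begin{theorem}\label{thmC}
The formula $M=\bigoplus_\lambda J_\lambda\cdot\theta_\lambda$ gives a bijection between the $H$-submodules $M\subset\C[x]$ and the families of ideals $I_\lambda\subset J_\lambda\subset\C[\rho]$ with the following properties.
\begin{enumerate}
\item If $s_i\lambda\ne\lambda$ then $t_{i,\lambda}\,s_i(J_\lambda)\subset J_{s_i\lambda}$.
\item If $s_i\lambda=\lambda$ then $\delta_i(J_\lambda)\subset J_\lambda$.
\item If $\zeta_1'\ne h_{a_1'}$ then $J_{\lambda'}=(J_\lambda)'$.
\item If $\zeta_1'=h_{a_1'}$ and $a_1'=0$ then $\rho_1(J_\lambda)'\subset J_{\lambda'}\subset(J_\lambda)'$.
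\item If $\zeta_1'=h_{a_1'}$ and $a_1'\ne0$ then $\rho_1J_{\lambda'}\subset(J_\lambda)'\subset J_{\lambda'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thmA} the subspaces stable under the $z_i$ and the $P_{i,a}$ correspond bijectively to the families of ideals $J_\lambda\supset I_\lambda$. By Lemma~\ref{inter}, conditions (1) and (2) express stability under the $s_i$. Conditions (3)--(5) express stability under $\Phi$ and $\Psi$.
\end{proof}

\section{Singular polynomials in an arbitrary isotypic component}

Let $\Sing\subset\C[x]$ be the $W$-module of singular polynomials. The irreducible $W$-modules $V_\tau$ are labelled by the multipartitions $\tau=(\tau^0,\ldots,\tau^{\ell-1})$ of $n$. For a box $b$ of $\tau^a$ in row $i$ and column $j$ we put $a(b)=a$ and $\ct b=j-i$. A \emph{domino} is a pair $(b,b')$ of boxes of one component such that $b'$ is immediately to the right of $b$ (horizontal) or immediately below $b$ (vertical).

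\begin{definition}\label{path}
A \emph{path} in $\tau$ is an ordering $b_0,\ldots,b_{n-1}$ of its boxes such that the numbers
\[
m_k=h_{a(b_k)}+\gamma(k-\ct b_k)
\]
satisfy the following conditions:
\begin{enumerate}
\item $m_k\in a(b_k)+\ell\Z$ and $0\le m_0\le m_1\le\ldots\le m_{n-1}$;
\item if $m_k=m_{k+1}$ then the row of $b_{k+1}$ is not above the row of $b_k$.
\end{enumerate}
We identify a path with the point $(\rho_b)_{b\in\tau}$ given by $\rho_{b_k}=k$. Let $\cP_\tau$ be the set of paths.

For a horizontal domino $D=(b,b')$ let $\cP_D$ be the set of paths which do not contain the step from $b$ to $b'$. For a vertical domino $D=(b,b')$ let $\cP_D$ be defined in the same way as $\cP_\tau$, except that the step from $b'$ to $b$ is exempt from condition (2).
\end{definition}

\begin{definition}\label{defK}
Let $K_\tau$ be the space of the elements $g\in A(\cP_\tau)$ such that
\begin{enumerate}
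\item $\rho_b\,g=0$ for every box $b$;
\item $g\in I(\cP_D)$ for every horizontal domino $D$;
\item $(\rho_b-\rho_{b'})g\in I(\cP_D)$ for every vertical domino $D=(b,b')$.
\end{enumerate}
\end{definition}

These conditions do not depend on the representative of $g$. Indeed, in the horizontal case $\cP_D\subset\cP_\tau$. In the vertical case $\rho_b-\rho_{b'}-1$ vanishes on $\cP_D\setminus\cP_\tau$.

A numbering $T$ of the boxes by $1,\ldots,n$ defines a weight $\lambda(T)=(\zeta,a)$ by
\[
a_{T(b)}=a(b),\qquad\zeta_{T(b)}=h_{a(b)}-\gamma\ct b .
\]
We let $\rho_b$ act on $U_{\lambda(T)}$ as $\rho_{T(b)}$. Now we come to the main statement.

\begin{theorem}\label{thmB}
For every $c\ne0$, all $h_1,\ldots,h_{\ell-1}$ and every multipartition $\tau$ we have
\[
\Hom_W(V_\tau,\Sing)\cong K_\tau .
\]
The copy of $V_\tau$ corresponding to a nonzero $g\in K_\tau$ has the basis $g\cdot\theta_{\lambda(T)}$, where $T$ runs over the standard tableaux of shape $\tau$.
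\end{theorem}

\begin{proof}
We first compare Definitions~\ref{defP} and~\ref{path}. For any numbering $T$, the set $\cP_{\lambda(T)}$ consists of the orderings which satisfy condition (1) of Definition~\ref{path} and have $T(b_k)<T(b_{k+1})$ whenever $m_k=m_{k+1}$. This equality means that the two boxes lie in one component and $\ct b_{k+1}=\ct b_k+1$. Two such boxes are comparable in the natural partial order of the diagram, and $b_k$ is the smaller one exactly when the row of $b_{k+1}$ is not above that of $b_k$. Hence $\cP_{\lambda(T)}=\cP_\tau$ for every standard $T$.

If $T$ is standard and $s_iT$ is not, then $i$ and $i+1$ occupy a domino $D$. The numberings $T$ and $s_iT$ order all other pairs of boxes in the same way, so $\cP_{\lambda(s_iT)}=\cP_D$. Every domino $(b,b')$ arises like this. Indeed, we can number first the boxes smaller than $b'$ other than $b$, and then $b$ and $b'$.

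Let $g$ satisfy condition (1) of Definition~\ref{defK}, and put $f_T=g\cdot\theta_{\lambda(T)}$ for standard $T$. Then $z_if_T=\zeta_if_T$. Consecutive entries of a standard tableau never lie on the same diagonal of a component, so $s_i\lambda(T)\ne\lambda(T)$. Also $t_{i,\lambda(T)}\ne1$ exactly when $i$ and $i+1$ occupy a vertical domino. An invertible element of $A(\cP_\tau)$ acts on $g$ by a nonzero scalar. Therefore Lemma~\ref{inter} and Theorem~\ref{thmA} give the following.
\begin{enumerate}
\item[(a)] If $s_iT$ is standard, then $\phi_if_T$ is $f_{s_iT}$ times a nonzero scalar.
\item[(b)] If $i$ and $i+1$ occupy a domino $D$, then $\phi_if_T=0$ if and only if $g$ satisfies the condition attached to $D$ in Definition~\ref{defK}.
\end{enumerate}

Recall the seminormal form of $V_\tau$ (see \cite{AK}). It has a basis $v_T$, indexed by the standard tableaux, of joint eigenvectors of the projectors $P_{i,a}$ and of the Jucys--Murphy elements $L_i=\sum_{j<i}\bar s_{ij}$. If $T(b)=i$ then $P_{i,a(b)}v_T=v_T$ and $L_iv_T=(\ct b)v_T$. These eigenvalues determine both $\tau$ and $T$. If moreover $T(b')=i+1$, then the vector
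\begin{equation}\label{semi}
s_iv_T-\frac{1}{\ct b'-\ct b}\,v_T
\end{equation}
is a nonzero multiple of $v_{s_iT}$ when $s_iT$ is standard, and it is zero otherwise. The second term is omitted if $a(b)\ne a(b')$.

On $\Sing$ we have $z_i=\sum_ah_aP_{i,a}-\gamma L_i$ by \eqref{z}. Fix a standard tableau $T_0$. Since $\gamma\ne0$, the map $\iota\mapsto\iota(v_{T_0})$ identifies $\Hom_W(V_\tau,\Sing)$ with $\Sing\cap\,U_{\lambda(T_0)}$. By Theorem~\ref{thmA} it remains to show that $g\cdot\theta_{\lambda(T_0)}$ is singular if and only if $g\in K_\tau$.

Suppose that $g\cdot\theta_{\lambda(T_0)}=\iota(v_{T_0})$ is singular. It is an eigenvector of all the $z_i$, so condition (1) holds. For any standard $T$ the vector $\phi_i\iota(v_T)$ is the image of \eqref{semi} under $\iota$. Any two standard tableaux are connected by transpositions $s_i$ through standard tableaux. So (a) shows that $\iota(v_T)$ is $f_T$ times a nonzero scalar for every standard $T$. Now (b) gives conditions (2) and (3).

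Conversely, let $g\in K_\tau$. The vector $s_if_T-\phi_if_T$ is a multiple of $f_T$. So by (a) and (b) the span $M$ of all the $f_T$ is stable under $S_n$. In a standard tableau the box numbered $1$ has content $0$. Therefore
\[
x_1\nabla_1f_T=(z_1-h_{a_1})f_T=0
\]
for all $T$. Thus $\nabla_1M=0$, and conjugating by $S_n$ we get $\nabla_iM=0$ for all $i$.
\end{proof}

The polynomials can be written without projections or limits.

\begin{corollary}\label{rodrigues}
Let $K_\tau\ne0$, let $T$ be a standard tableau of shape $\tau$, and let $\lambda(T)=(\zeta,a)$. Define $N$ by $\ell N=\sum(\zeta_i-a_i)+\gamma\binom n2$. For every weight $\kappa=(\eta,a)\ne\lambda(T)$ with $\sum\eta_i=\sum\zeta_i$ and $\cP_\kappa\ne\emptyset$ choose an index $i(\kappa)$ with $\eta_{i(\kappa)}\ne\zeta_{i(\kappa)}$. Then the polynomials
\begin{equation}\label{rod}
g(z-\zeta)\prod_\kappa\big(z_{i(\kappa)}-\eta_{i(\kappa)}\big)^{|\cP_\kappa|}\;x^a\,(x_1^\ell+\ldots+x_n^\ell)^N,\qquad g\in K_\tau,
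\end{equation}
are singular, and their $W$-translates span the $\tau$-isotypic component of $\Sing$.
\end{corollary}

\begin{proof}
The product annihilates the components of $x^ap^N$ in the spaces $U_\kappa$. The remaining component is a nonzero multiple of $\theta_{\lambda(T)}$. On it the product acts as an invertible element of $A_{\lambda(T)}$, and such an element multiplies $g$ by a nonzero scalar.
\end{proof}

The same element $g$ serves for infinitely many parameters. This is an analogue of the shifting of singular polynomials in \cite{FS}.

\begin{corollary}
Let $\gamma$ and the $h_a$ be rational. Let $q\equiv1\pmod\ell$ be a positive integer coprime to their denominators. Then the parameters $(c,h)$ and $(qc,qh)$ have the same spaces $K_\tau$. The degrees of the corresponding singular polynomials differ by the factor $q$.
\end{corollary}

\begin{proof}
The numbers $m_k$ in Definition~\ref{path} are multiplied by $q$. This does not affect conditions (1) and (2). The degree is $\sum m_k$.
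\end{proof}

\begin{example}
Let $W=S_2$ and let $\tau$ be the vertical domino $D=(b,b')$. The ordering $b,b'$ has $(m_0,m_1)=(0,2c)$, and the ordering $b',b$ has $(m_0,m_1)=(c,c)$. So $\cP_\tau$ is one point if $2c\in\Z_{>0}$, and it is empty otherwise. In the former case $\cP_D$ has a second point exactly when $c\in\Z$, and then $\rho_b-\rho_{b'}\notin I(\cP_D)$. We recover the values $c\in\frac12+\Z_{\ge0}$, at which $(x_1-x_2)^{2c}$ is singular.
\end{example}

Multiplicities greater than one can occur only at the singular values of the symmetric group.

\begin{proposition}
Suppose that $c$ is not a positive non-integer rational number with denominator at most $n$. Then $\dim K_\tau\le1$ for all $\tau$ and all $h_1,\ldots,h_{\ell-1}$.
\end{proposition}

\begin{proof}
Number the components of $\tau$ in increasing order. By Lemma~\ref{typeA} we have $\cP_\tau=\cP_\xi$ for some $\xi$. For $\ell=1$ and our value of $c$, the symmetric form $(f_1,f_2)=(f_1(\nabla)f_2)(0)$ is nondegenerate \cite{DJO}. The operators $z_i$ are self-adjoint, so the form is nondegenerate on each generalized eigenspace. By Theorem~\ref{thmA} the module $A(\cP_\xi)$ is then cyclic and self-dual. Hence its socle has dimension at most one.
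\end{proof}

\section{Further examples}

We now apply the previous results to show how the general case differs from type $A$.

\begin{theorem}\label{examples}
Let $c=1/2$.

{\rm(1)} Let $n=4t$ and $\ell=n+1$. Let $\tau^0$ be empty and let $\tau^1,\ldots,\tau^n$ be single boxes. For suitable $h_a$ the multiplicity of $V_\tau$ in $\Sing$ is $2^t$.

{\rm(2)} Let $\ell=n=2k$ with $k\ge3$. Let $h_a=a+k$ for $0<a<k$ and $h_a=a$ for $k\le a<2k$. Let $\tau^0$ be empty, let $\tau^k$ be a vertical domino, and let the other components be single boxes. Then $V_\tau$ occurs in $\Sing$ exactly once. No nonzero polynomial of this copy lies in the span of the limits of nonsymmetric Jack polynomials.
\end{theorem}

\begin{proof}
For $k\ge2$ consider
\[
\xi^{(k)}=\big(\underbrace{\tfrac12,\ldots,\tfrac12}_{k-1},\,0,\,\tfrac12,\,\underbrace{0,\ldots,0}_{k-1}\big).
\]
The vector $\xi^{(k)}+\rho/2$ is integral if and only if $\rho_i$ is odd exactly when $\xi_i^{(k)}=1/2$. Such permutations $\rho$ form a free orbit $\cQ$ of $S_k\times S_k$. For $\rho\in\cQ$ and $\rho_j=\rho_i+1$, the entries $i$ and $j$ of this vector increase if $\rho_i$ is even, and they are equal if $\rho_i$ is odd. In the latter case $i<j$ unless $(i,j)=(k+1,k)$. Hence
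\[
\cP:=\cP_{\xi^{(k)}}=\{\rho\in\cQ:\rho_k\ne\rho_{k+1}+1\},\qquad|\cP|=(k^2-k+1)\,(k-1)!^2 .
\]

Let us find $A(\cP)$. Write $X=\rho_{k+1}$, $Y=\rho_k$, and let $S_j=X^j+X^{j-1}Y+\ldots+Y^j$. We have $A(\cQ)=R_k\otimes R_k$, where $R_k$ is the coinvariant algebra of the symmetric group on $k$ letters. This ring is free over $B_0=\C[X,Y]/(X^k,Y^k)$, with the fibre $R_{k-1}\otimes R_{k-1}$.

On $\cP$ the functions $u=(X+1)/2$ and $w=Y/2$ satisfy $1\le u\le k$, $0\le w\le k-1$ and $u\ne w$. Put $\pi(s)=(s-1)\cdots(s-k+1)$. Then the polynomial
\[
(u-k)\,w\,\frac{\pi(u)-\pi(w)}{u-w}
\]
vanishes on $\cP$, so $G=XYS_{k-2}\in I(\cP)$. In $B_0$ we have $(X-Y)G=0$, and $X^jG\ne0$ exactly for $j\le k-2$. So $B=B_0/(G)$ has dimension $k^2-k+1$. Comparing dimensions we get $A(\cP)=A(\cQ)/(G)$, and this ring is free over $B$ with the same fibre.

The elements $S_{k-1}$ and $X^{k-1}Y^{k-2}$ lie in the socle of $B$. Indeed, in $B_0$ we have $XS_{k-1}=YS_{k-1}=G$ and $X^{k-1}Y^{k-1}=X^{k-2}G$. They are linearly independent in $B$: the first has degree less than $k$, and $X-Y$ annihilates $G$ and $S_{k-1}$ in $B_0$ but does not annihilate the second. They span the socle by the Hilbert--Burch theorem, since $B$ is defined by three equations in two variables.

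Let $v$ be the product of the Vandermonde polynomials in the two remaining groups of $k-1$ variables. It spans the socle of the fibre. By freeness the socle of $A(\cP)$ has the basis
\[
g_1=S_{k-1}\,v,\qquad g_2=X^{k-1}Y^{k-2}\,v .
\]

To prove (1), let $\xi$ be the concatenation of the vectors $\xi^{(2)}+2s(1,1,1,1)$ for $s=0,\ldots,t-1$. A step from $i$ to $j$ in a path requires $\xi_j\ge\xi_i-1/2$. So a path visits the $t$ blocks in order, and $\cP_\xi$ is a product of translates of $\cP_{\xi^{(2)}}$. Hence $A(\cP_\xi)=A(\cP_{\xi^{(2)}})^{\otimes t}$, and its socle has dimension $2^t$. Take $h_i=\ell\xi_i+i$. Then $\cP_\tau=\cP_\xi$ by Lemma~\ref{typeA}. There are no dominoes, so $K_\tau$ is the whole socle.

In (2) we apply Lemma~\ref{typeA} with $a=(1,\ldots,k-1,k,k,k+1,\ldots,2k-1)$. It gives $\cP_\tau=\cP$, and for the only domino we have $\cP_D=\cQ$. In $A(\cQ)$ we have $(X-Y)g_1=0$ and $(X-Y)g_2\ne0$. Thus $K_\tau=\C g_1$, and $\deg g_1=(k-1)^2$.

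Suppose that a polynomial $F$ restricts to a delta function on $\cP$. Then $(Y-X-1)F$ is nonzero at exactly one point of $\cQ$. Its antisymmetrization in both groups of $k$ variables is therefore nonzero, and so $\deg F\ge k(k-1)-1$. For $k\ge3$ this exceeds $(k-1)^2$. By Remark~\ref{jack}, no polynomial $g_1\cdot\theta_{\lambda(T)}$ lies in the span of the limits of Jack polynomials. This span is the direct sum of its intersections with the spaces $U_\lambda$, and the statement follows.
\end{proof}

The next statement shows that arbitrary ideals are really needed in Theorem~\ref{thmC}.

\begin{theorem}\label{wild}
Let $c=d/m$ with coprime positive integers $d,m$, and let $n=mk$. There exist $\ell$, parameters $h_a$ and a weight $\lambda$ with $A_\lambda=R_k^{\otimes m}$ such that the following holds.
\begin{enumerate}
\item For every ideal $J\subset A_\lambda$, the submodule generated by $J\cdot\theta_\lambda$ intersects $U_\lambda$ exactly in $J\cdot\theta_\lambda$.
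\item One simple $H$-module occurs $k!^m$ times as a composition factor of $\C[x]$.
\end{enumerate}
In particular, the poset of ideals of any finite-dimensional local commutative $\C$-algebra embeds into the poset of submodules of $\C[x]$ for suitable $\ell$, $n$ and $h_a$.
\end{theorem}

\begin{proof}
Put $\xi_i=-jc$ for $jk<i\le(j+1)k$, where $0\le j<m$. The number $\xi_i+c\rho_i$ is an integer if and only if $\rho_i\equiv j\pmod m$, and then it equals $d\lfloor\rho_i/m\rfloor$. All the permutations $\rho$ satisfying these congruences lie in $\cP_\xi$. So $\cP_\xi$ is a free orbit of the product of $m$ symmetric groups on $k$ letters, and $A(\cP_\xi)=R_k^{\otimes m}$.

Let $E=nk+2$, $\ell=(n+1)E$, $a_i=iE$, $\zeta=\ell\xi+a$ and $\lambda=(\zeta,a)$. By Lemma~\ref{typeA} we have $A_\lambda=R_k^{\otimes m}$. Choose the parameters so that
\[
h_{a_i-t}=\zeta_i-t,\qquad1\le i\le n,\quad0\le t<k .
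\]

Suppose that a polynomial $f$ has a colour $\tilde a$ whose entries differ pairwise by at least $2$ modulo $\ell$. Then \eqref{comm} and \eqref{z} give
\[
x_i\nabla_if=(z_i-h_{\tilde a_i})f,\qquad z_j\nabla_if=\nabla_i(z_j-\delta_{ij})f,
\]
where $\delta_{ij}$ is the Kronecker symbol. By induction on $|\beta|$ we get
\begin{equation}\label{trap}
x^\beta\nabla^\beta f=\rho^\beta\cdot f\qquad\text{for }f\in U_\lambda,\quad0\le\beta_i\le k .
\end{equation}
Since $\rho_i^k=0$ in $A_\lambda$, it follows that $\nabla_i^kU_\lambda=0$.

Let $\operatorname{pr}$ be the projection onto $U_\lambda$. Suppose that $\operatorname{pr}\circ\,x^\alpha w\nabla^\beta$ is nonzero on $U_\lambda$. Then all $\beta_i<k$, and comparing degrees we get $|\alpha|=|\beta|<nk$. The numbers $a_i$ and $\ell$ are multiples of $E$, and the $a_i$ are distinct modulo $\ell$. So comparing colours we find that $w$ is diagonal and $\alpha=\beta$. By \eqref{trap} we conclude that, for every $Z\in H$, the operator $\operatorname{pr}\circ Z$ acts on $U_\lambda$ as multiplication by an element of $A_\lambda$. This proves (1).

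Let $\chi(Z)$ be the constant term of this element. The module $\C[x]$ has finite length \cite{GGOR}. Let $L=M/M'$ be a composition factor such that the corresponding ideals $J\supset J'$ of $A_\lambda$ are different. By (1), every intermediate ideal comes from an intermediate submodule, so $\dim J/J'=1$. Let $f\in L$ span the image of $J\cdot\theta_\lambda$. Then $\operatorname{pr}(Zf)=\chi(Z)f$. As $L$ is simple, the annihilator of $f$ is $\{Z\in H:\chi(HZ)=0\}$, which does not depend on $L$. So all such factors are isomorphic, and their number is $\dim A_\lambda=k!^m$. This proves (2).

Finally, let $B$ be a finite-dimensional local commutative algebra. Choose generators $b_1,\ldots,b_s$ of its maximal ideal and an integer $q$ such that all $b_i^q=0$. Let $\eta$ be a primitive $q$-th root of unity. Then $\prod_{i,j}(1-\eta^jb_iy)=1$ in $B[y]$, so the elementary symmetric polynomials in the $k=sq$ elements $\eta^jb_i$ vanish. Hence $B$ is a quotient of $R_k$, and therefore of $A_\lambda$. The last statement now follows from (1).
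\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} S.~Ariki, K.~Koike, \emph{A Hecke algebra of $(\Z/r\Z)\wr S_n$ and construction of its irreducible representations}, Adv. Math. 106 (1994), 216--243.

\bibitem{Ch} I.~Cherednik, \emph{Non-semisimple Macdonald polynomials}, arXiv:0709.1742.

\bibitem{CE} T.~Chmutova, P.~Etingof, \emph{On some representations of the rational Cherednik algebra}, Represent. Theory 7 (2003), 641--650.

\bibitem{D1} C.~F.~Dunkl, \emph{Singular polynomials for the symmetric groups}, Int. Math. Res. Not. 2004, no.~67, 3607--3635.

\bibitem{D2} C.~F.~Dunkl, \emph{Singular polynomials and modules for the symmetric groups}, Int. Math. Res. Not. 2005, no.~39, 2409--2436.

\bibitem{DJO} C.~F.~Dunkl, M.~F.~E.~de Jeu, E.~M.~Opdam, \emph{Singular polynomials for finite reflection groups}, Trans. Amer. Math. Soc. 346 (1994), 237--256.

\bibitem{DO} C.~F.~Dunkl, E.~M.~Opdam, \emph{Dunkl operators for complex reflection groups}, Proc. London Math. Soc. 86 (2003), 70--108.

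\bibitem{ElS} G.~Ellingsrud, S.~A.~Str\o mme, \emph{Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$}, J. Reine Angew. Math. 441 (1993), 33--44.

\bibitem{ES} P.~Etingof, E.~Stoica, \emph{Unitary representations of rational Cherednik algebras}, with an appendix by S.~Griffeth, Represent. Theory 13 (2009), 349--370.

\bibitem{FSh} M.~Feigin, C.~Shramov, \emph{On unitary submodules in the polynomial representations of rational Cherednik algebras}, arXiv:1010.4245.

\bibitem{FS} M.~Feigin, A.~Silantyev, \emph{Singular polynomials from orbit spaces}, Compos. Math. 148 (2012), 1867--1879.

\bibitem{GP} A.~M.~Garsia, C.~Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. 94 (1992), 82--138.

\bibitem{GGOR} V.~Ginzburg, N.~Guay, E.~Opdam, R.~Rouquier, \emph{On the category $\mathcal O$ for rational Cherednik algebras}, Invent. Math. 154 (2003), 617--651.

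\bibitem{GSV} E.~Gorsky, J.~Simental, M.~Vazirani, \emph{From representations of the rational Cherednik algebra to parabolic Hilbert schemes via the Dunkl--Opdam subalgebra}, Transform. Groups 29 (2024).

\bibitem{Gr1} S.~Griffeth, \emph{Orthogonal functions generalizing Jack polynomials}, arXiv:0707.0251.

\bibitem{Gr2} S.~Griffeth, \emph{Subspace arrangements and Cherednik algebras}, arXiv:1905.08713.

\bibitem{Gu} A.~Gusenbauer, \emph{Singular polynomials for the rational Cherednik algebra for $G(r,1,2)$}, arXiv:1810.01247.

\bibitem{KS} F.~Knop, S.~Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. 128 (1997), 9--22.

\bibitem{We} B.~Webster, \emph{Representation theory of the cyclotomic Cherednik algebra via the Dunkl--Opdam subalgebra}, New York J. Math. 25 (2019), 1017--1047.

\end{thebibliography}

\end{document}
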